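\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\operatorname{Cap}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Form Boundedness and Criticality]{Form Boundedness and Criticality of Schr\"odinger Forms with Indefinite Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary regular Dirichlet form, we determine all potentials that are bounded by the form. The potentials may change sign and need not be measures. We show that a potential is form bounded if and only if its Green energy in each open set is dominated by the capacity of that set. We also show that this happens if and only if it is the divergence of a vector field whose energy measure satisfies a Hardy-type inequality. Both equivalences hold with absolute constants, and we find the best ones. The theorem of Maz'ya and Verbitsky for the Laplacian thus extends to all regular Dirichlet forms, local or non-local, without any geometric assumption. As an application, we characterize the compact potentials and show that the bottom of the spectrum decides the criticality of their Schr\"odinger forms.
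\end{abstract}

\maketitle

\section{Introduction}

We work with a regular Dirichlet form $(\cE,\cD(\cE))$ on $L^2(E;m)$. The space $E$ is locally compact, separable and metric, and the Radon measure $m$ charges every non-empty open set. Write $\cE(u)=\cE(u,u)$ and $\cC=\cD(\cE)\cap C_0(E)$, where $C_0(E)$ denotes the continuous functions of compact support. A positive smooth Radon measure $\mu$ determines a Schr\"odinger form and a number,
\[
\cE^\mu(u)=\cE(u)-\int_Eu^2d\mu,\qquad
\lambda(\mu)=\inf\Big\{\cE(u)\ \Big|\ u\in\cC,\ \int_Eu^2d\mu=1\Big\}.
\]
Takeda \cite{T} considered Green-tight Kato measures of a transient, irreducible strong Feller process. He proved that $\cE^\mu$ is subcritical, critical or supercritical according as $\lambda(\mu)>1$, $\lambda(\mu)=1$ or $\lambda(\mu)<1$. Takeda and Uemura \cite{TU} passed to measures with singularities of Hardy type and constructed critical forms from them. For later developments see \cite{S}, \cite{HKP}, \cite{O}.

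The range of this theory is set by the condition $\lambda(\mu)>0$, that is, by the Hardy-type inequality $\int u^2d\mu\le C\cE(u)$. For positive measures this condition is understood. For a compact set $K$ put
\[
\capa(K)=\inf\{\cE(u)\mid u\in\cC,\ u\ge1\text{ on }K\}.
\]
Then
\begin{equation}\label{maz}
\sup_K\frac{\mu(K)}{\capa(K)}\le\frac1{\lambda(\mu)}\le4\sup_K\frac{\mu(K)}{\capa(K)}.
\end{equation}
This is due to Maz'ya \cite{M} for the Laplacian, and to Vondra\v{c}ek \cite{V} and Fukushima and Uemura \cite{FU} for Dirichlet forms.

For potentials that change sign the problem is of a different kind. An oscillating function $V$ may be bounded by $\cE$ although $|V|$ is not, and a distribution has no absolute value at all. For the Laplacian on $\R^d$ the problem was solved by Maz'ya and Verbitsky \cite{MV1}: a distribution $V$ is form bounded if and only if $V=\dv\Gamma$ for a vector field $\Gamma$ such that $|\Gamma|^2dx$ satisfies the Hardy-type inequality. Their proof uses singular integrals with Muckenhoupt weights, and its constants depend on $d$. They also treated domains on which Hardy's inequality with the distance to the boundary holds.

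Analogous criteria were then found for the relativistic operator \cite{MV2}, for fractional Laplacians \cite{CFO}, \cite{CO}, and for Hankel forms on the Dirichlet space of the disc \cite{ARSW}. Jaye, Maz'ya and Verbitsky \cite{JMV} dealt with uniformly elliptic operators on arbitrary open sets. They represented the potential by a non-linear expression of the Riccati type $\dv\Gamma-|\Gamma|^2$. All these proofs rest on harmonic analysis or on elliptic regularity. For general Dirichlet forms, perturbations of divergence type have been studied under sufficient conditions (see \cite{CFKZ}), but to our knowledge no characterization was available.

\smallskip
In this paper we give such a characterization for every regular Dirichlet form. By a \emph{potential} we mean any linear functional $V$ on $\cC$. Let $\|V\|$ be the best constant in
\begin{equation}\label{fb}
|V(u^2)|\le C\,\cE(u),\qquad u\in\cC,
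\end{equation}
and let $\beta(V)$ be the best constant in
\begin{equation}\label{beta}
|V(w)|\le C\sqrt{\cE(w)\,\capa(\supp w)},\qquad w\in\cC.
\end{equation}
Our first result (Theorem \ref{capthm}) is that
\begin{equation}\label{main1}
\beta(V)\le\|V\|\le4\beta(V).
\end{equation}
Condition \eqref{beta} is a bound on a linear functional. It says that the Green energy of $V$ in each open set is at most a constant times the capacity of the set (Remark \ref{green}). Thus \eqref{main1} is the counterpart of \eqref{maz} for indefinite potentials, with the same constants. We have not seen it before, even for the Laplacian on $\R^d$ with $d\ge3$.

The Beurling--Deny formula provides notions of a vector field $\Gamma$, of its divergence, and of its energy measure $\mu_\Gamma$, which is a positive measure on $E$ (Definition \ref{defvf}). Put
\[
\sigma(V)=\inf\{\|\mu_\Gamma\|^{1/2}\mid\dv\Gamma=V\}.
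\]
Our second result (Theorem \ref{divthm}) is that
\begin{equation}\label{main2}
\sigma(V)\le\|V\|\le2\sigma(V),
\end{equation}
and that the infimum is attained when it is finite. So every form bounded potential is a divergence, and one integration by parts reduces its inequality to that of a positive measure, at the cost of a factor of at most $2$. We assume no heat kernel bound, Harnack inequality or doubling property, and we allow diffusion, jumps and killing together. None of the four constants in \eqref{main1} and \eqref{main2} can be improved (Example \ref{sharp}).

The proof of \eqref{main1} is a variant of Maz'ya's truncation method. For \eqref{main2} we borrow from \cite{MV1} the idea of writing a test function as a product $w=u\cdot(w/u)$ with a potential-theoretic factor $u$. In place of their weighted estimates, we prove that division by an excessive function maps a weighted energy space contractively into the Dirichlet space. For the jump part this comes from the algebraic identity \eqref{ident}. It produces one vector field for each weight, and a convexity argument then selects a single field that serves all weights. The explicit choice $\Gamma=\nabla\Delta^{-1}V$ of \cite{MV1} cannot be used in this generality (Remark \ref{noncan}).

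\smallskip
In Section 5 we return to criticality. The classification in \cite{T} depends on the compactness of the potential on the extended Dirichlet space. Under the absolute continuity condition, we show that the compact potentials are exactly the divergences of vector fields with compact energy measure (Theorem \ref{cptthm}). We then extend the classification by $\lambda$ to all compact potentials (Theorem \ref{critthm}). We do not decide criticality at $\lambda=1$ for non-compact potentials, and we do not characterize the one-sided bound $V(u^2)\le C\cE(u)$.

In Section 6 we prove the optimality of the constants and write the criteria out for the symmetric $\alpha$-stable process.

\section{Schr\"odinger forms with indefinite potentials}

We follow the terminology of \cite{FOT}. All functions are real valued, and elements of $\cD(\cE)$ are taken quasi-continuous. For $q>0$ put $\cE_q(u)=\cE(u)+q\|u\|_2^2$. Neither transience nor irreducibility is assumed before Section 5.

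The space $\cD_b$ of bounded elements of $\cD(\cE)$ is an algebra, and
\begin{equation}\label{alg}
\cE(uv)^{1/2}\le\|u\|_\infty\cE(v)^{1/2}+\|v\|_\infty\cE(u)^{1/2}.
\end{equation}
Every compact set $K$ has a \emph{cut-off function}, that is, a function $\chi\in\cC$ with $0\le\chi\le1$ and $\chi=1$ on $K$.

By \cite[Sections 1.3, 1.4]{FOT}, there are positive measures $J_n$ on $E\times E$ and $k_n$ on $E$ such that, for $u\in L^2(E;m)$,
\begin{equation}\label{approx}
\iint(u(x)-u(y))^2J_n(dx,dy)+\int u^2dk_n\ \uparrow\ \cE(u)\qquad(n\to\infty).
\end{equation}
The limit is infinite if $u\notin\cD(\cE)$. The triangle inequality in Euclidean space then shows that, for $u_1,\dots,u_N\in\cD(\cE)$,
\begin{equation}\label{convex}
f=\Big(\sum_iu_i^2\Big)^{1/2}\in\cD(\cE),\qquad\cE(f)\le\sum_i\cE(u_i).
\end{equation}

\begin{defi}
A potential $V$ is \emph{form bounded} if \eqref{fb} holds with a finite constant. Its \emph{Schr\"odinger form} is $\cE^V(u)=\cE(u)-V(u^2)$, $u\in\cC$.
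\end{defi}

We identify a Radon measure $\mu$ with the potential $w\mapsto\int w\,d\mu$. If $\mu\ge0$, then $\|\mu\|=1/\lambda(\mu)$.

Let $V$ be form bounded. From $4uv=(u+v)^2-(u-v)^2$ and scaling we obtain
\begin{equation}\label{polar}
|V(uv)|\le\|V\|\,\cE(u)^{1/2}\cE(v)^{1/2},\qquad u,v\in\cC.
\end{equation}
Hence $V(uv)$ extends to a symmetric bilinear form $B_V(u,v)$ on $\cD(\cE)$ with the same bound.

\begin{lem}\label{prod}
Let $V$ be form bounded and $u,v\in\cD_b$. Suppose that $v=0$ a.e.\ outside a compact set and that $uv=w$ a.e.\ for some $w\in\cC$. Then $B_V(u,v)=V(w)$.
\end{lem}

\begin{proof}
By regularity and truncation, each $f\in\cD_b$ is the $L^2$-limit of a uniformly bounded sequence $f_n\in\cC$ with $\sup_n\cE(f_n)<\infty$. Then $f_n\to f$ weakly in $(\cD(\cE),\cE_1)$. By \eqref{alg}, also $f_ng\to fg$ weakly for every $g\in\cD_b$.

Fix $\chi\in\cC$. The identity $B_V(f,g\chi)=B_V(fg,\chi)$ holds for $f,g\in\cC$. Approximating first $f$ and then $g$, we extend it to $f,g\in\cD_b$. If $\chi$ is a cut-off function of the compact set in the statement, then
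\[
B_V(u,v)=B_V(u,v\chi)=B_V(w,\chi)=V(w\chi)=V(w).\qedhere
\]
\end{proof}

We next introduce vector fields. The construction is a concrete form of the first order calculus of Cipriani and Sauvageot \cite{CS}. The Beurling--Deny formula (\cite[Sections 3.2, 4.5]{FOT}) states that, for $u,v\in\cD(\cE)$,
\[
\cE(u,v)=\frac12\mu^c_{\langle u,v\rangle}(E)+\iint_{E\times E\setminus\triangle}(u(x)-u(y))(v(x)-v(y))J(dx,dy)+\int_Euv\,dk.
\]
Here $\triangle$ is the diagonal and $J$ is symmetric. If $N$ has zero capacity, then $\mu^c_{\langle u,v\rangle}$ and $k$ do not charge $N$, and $J$ does not charge $N\times E$.

Fix a $\sigma$-finite measure $\rho$ charging no set of zero capacity, a separable Hilbert space $H$, and a linear map $\nabla:\cD(\cE)\to L^2(E,\rho;H)$ such that
\[
\tfrac12\mu^c_{\langle u,v\rangle}=(\nabla u\cdot\nabla v)\,\rho .
\]
Such a choice always exists. Take linearly independent $e_i$ with dense span in $\cD(\cE)$, and let $\rho=\sum_ic_i\mu^c_{\langle e_i,e_i\rangle}$ with $c_i>0$ so small that $\rho$ is finite. The matrix of the densities of $\frac12\mu^c_{\langle e_i,e_j\rangle}$ is positive semi-definite $\rho$-a.e. The Gram--Schmidt procedure realizes it as the Gram matrix of measurable $\ell^2$-valued functions $\nabla e_i$, and $\nabla$ extends by linearity and continuity. For the Dirichlet integral one takes $\rho=dx$ and the usual gradient.

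Let $\wh E$ be the disjoint union of $E$, $E\times E\setminus\triangle$ and a second copy of $E$. Let $\wh m$ be the measure that equals $\rho$, $J$ and $k$ on these three parts. For $u\in\cD(\cE)$ and a Borel function $f$ on $E$, define functions on $\wh E$ by
\[
\partial u=\big(\nabla u(x),\ u(x)-u(y),\ u(x)\big),\qquad
\wh f=\Big(f(x),\ \frac{f(x)+f(y)}2,\ \frac{f(x)}2\Big).
\]
Then
\begin{equation}\label{leib}
\cE(u,v)=\int_{\wh E}\partial u\cdot\partial v\,d\wh m,\qquad
\partial(uv)=\wh u\,\partial v+\wh v\,\partial u,\qquad
(\wh u)^2\le\wh{u^2},
\end{equation}
where $u,v\in\cD_b$ in the second formula. On the first part of $\wh E$ that formula is the derivation property of $\mu^c$ (\cite[Lemma 3.2.5]{FOT}). On the other two parts it is elementary. If $w\in\cC$ has support $K$, then by strong locality of $\mu^c$
\begin{equation}\label{loc}
\partial w=0\quad\wh m\text{-a.e.\ outside }\{\wh{1_K}\ge1/2\}.
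\end{equation}

\begin{defi}\label{defvf}
Let $\Gamma$ be a measurable function on $\wh E$ that is $H$-valued on the first part and real valued on the other two. Its \emph{energy measure} $\mu_\Gamma$ is the measure on $E$ given by
\[
\int_Ef\,d\mu_\Gamma=\int_{\wh E}\wh f\,|\Gamma|^2d\wh m,\qquad f\ge0.
\]
We call $\Gamma$ a \emph{vector field} if $\mu_\Gamma$ is finite on compact sets. Its \emph{divergence} is the potential
\[
(\dv\Gamma)(w)=-\int_{\wh E}\Gamma\cdot\partial w\,d\wh m,\qquad w\in\cC.
\]
\end{defi}

The last integral converges absolutely by \eqref{loc} and the Cauchy--Schwarz inequality.

\begin{lem}\label{easy}
If $V=\dv\Gamma$, then for $u,v\in\cC$
\begin{equation}\label{easyineq}
|V(uv)|\le\|u\|_{L^2(\mu_\Gamma)}\cE(v)^{1/2}+\|v\|_{L^2(\mu_\Gamma)}\cE(u)^{1/2}.
\end{equation}
In particular, $\|V\|\le2\|\mu_\Gamma\|^{1/2}$.
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality to $\int\Gamma\cdot(\wh u\,\partial v+\wh v\,\partial u)\,d\wh m$ and use \eqref{leib}.
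\end{proof}

\section{Capacitary criterion for form boundedness}

We use the capacitary strong type inequality
\begin{equation}\label{cst}
\int_0^\infty2t\,\capa(\{|u|\ge t\})\,dt\le4\cE(u),\qquad u\in\cC.
\end{equation}
It is proved in \cite{V}, \cite{FU} and \cite[Section 2.4]{FOT} with $\cE_1$ and the $1$-capacity in place of $\cE$ and $\capa$. To obtain \eqref{cst}, apply that version with $qm$ in place of $m$, note that the resulting capacity dominates $\capa$, and let $q\downarrow0$.

\begin{lem}\label{log}
Let $u\in\cC$ be non-negative and put $w_t=\log^+(u/t)$ for $t>0$. Then $w_t\in\cC$, $\supp w_t\subset\{u\ge t\}$, and
\[
u^2=4\int_0^\infty t\,w_t\,dt,\qquad\int_0^\infty t\,\cE(w_t)\,dt\le\frac12\cE(u).
\]
The first integral converges pointwise and as a Bochner integral in $(\cD(\cE),\cE_1)$.
\end{lem}

\begin{proof}
The function $tw_t$ is a normal contraction of $u$, and it vanishes for $t\ge\|u\|_\infty$. Hence $w_t\in\cC$ and $\cE_1(tw_t)\le\cE_1(u)$. The map $t\mapsto tw_t$ is continuous in $L^2(E;m)$, so it is weakly continuous in the separable space $(\cD(\cE),\cE_1)$. It is therefore Bochner integrable. The value of the integral follows from $\int_0^1s\log(1/s)\,ds=1/4$.

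For $a\ge b\ge0$,
\[
\Big(\log^+\frac at-\log^+\frac bt\Big)^2=\Big(\int_b^a1_{\{s>t\}}\frac{ds}s\Big)^2\le(a-b)\int_b^a1_{\{s>t\}}\frac{ds}{s^2}.
\]
Integration with respect to $t\,dt$ gives
\[
\int_0^\infty t\Big(\log^+\frac at-\log^+\frac bt\Big)^2dt\le\frac12(a-b)^2.
\]
We use this in both terms of \eqref{approx}, with $b=0$ in the second. The monotone convergence theorem then yields the energy estimate.
\end{proof}

\begin{thm}\label{capthm}
Every potential $V$ satisfies $\beta(V)\le\|V\|\le4\beta(V)$. In particular, $V$ is form bounded if and only if $\beta(V)<\infty$.
\end{thm}

\begin{proof}
Suppose $\|V\|<\infty$. Let $w\in\cC$, and let $u\in\cC$ satisfy $u\ge1$ on $\supp w$. Since $w=(u\wedge1)w$, \eqref{polar} gives
\[
|V(w)|\le\|V\|\,\cE(u)^{1/2}\cE(w)^{1/2}.
\]
Taking the infimum over $u$, we get $\beta(V)\le\|V\|$.

Suppose $\beta=\beta(V)<\infty$, and let $u\in\cC$. Since $\cE(|u|)\le\cE(u)$, we may assume $u\ge0$. By \eqref{beta}, $V$ is $\cE_1$-continuous on the elements of $\cC$ supported in $\supp u$. On these elements it therefore agrees with a bounded linear functional on $\cD(\cE)$. So Lemma \ref{log} gives
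\begin{equation}\label{layer}
V(u^2)=4\int_0^\infty t\,V(w_t)\,dt.
\end{equation}
By \eqref{beta}, the Cauchy--Schwarz inequality, Lemma \ref{log} and \eqref{cst},
\begin{align*}
|V(u^2)|&\le4\beta\Big(\int_0^\infty t\,\cE(w_t)\,dt\Big)^{1/2}\Big(\int_0^\infty t\,\capa(\{u\ge t\})\,dt\Big)^{1/2}\\
&\le4\beta\Big(\frac12\cE(u)\Big)^{1/2}\big(2\cE(u)\big)^{1/2}=4\beta\,\cE(u).\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{green}
For a relatively compact open set $O$, let $\capa(O)$ be the supremum of $\capa(K)$ over compact $K\subset O$, and put
\[
I_O(V)=\sup\{V(w)^2\mid w\in\cC,\ \supp w\subset O,\ \cE(w)\le1\}.
\]
This is the energy of $V$ for the part of $\cE$ on $O$. If that part has a Green function $R^O$ and $V$ is a signed measure whose total variation has finite energy, then
\[
I_O(V)=\iint_{O\times O}R^O(x,y)\,V(dx)V(dy).
\]
The definition of $\capa$ shows that $\capa(K)=\inf_{O\supset K}\capa(O)$. Hence $\beta(V)^2$ is the best constant in the inequality $I_O(V)\le C\capa(O)$.
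\end{rem}

\begin{rem}
If $V$ is a signed Radon measure, then \eqref{layer} follows from Fubini's theorem, and it involves only non-negative test functions. Thus $\cE^V$ is positive semi-definite as soon as
\[
\int_Ew\,dV\le\frac14\sqrt{\cE(w)\capa(\supp w)}\qquad\text{for all }w\in\cC,\ w\ge0.
\]
This sufficient condition allows cancellation between the positive and negative parts of $V$.
\end{rem}

The \emph{relative form bound} $b(V)$ is the infimum of all $b>0$ for which there is a constant $C$ with $|V(u^2)|\le b\,\cE(u)+C\|u\|_2^2$ on $\cC$. For the Laplacian on $\R^d$, the condition $b(V)=0$ was characterized in \cite{MV3}. Let $\|V\|_q$ and $\beta_q(V)$ denote the constants defined with the regular Dirichlet form $\cE_q$ in place of $\cE$. Both are non-increasing in $q$.

\begin{cor}
Every potential $V$ satisfies
\[
\lim_{q\to\infty}\beta_q(V)\le b(V)\le4\lim_{q\to\infty}\beta_q(V).
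\]
If $\beta_q(V)<1/4$ for some $q$, then $\cE^V$ is bounded below and closable, and its closure has domain $\cD(\cE)$.
\end{cor}

\begin{proof}
We have $b(V)=\lim_{q\to\infty}\|V\|_q$, so the inequalities follow from Theorem \ref{capthm} applied to $\cE_q$. If $\|V\|_q<1$, then $\cE^V+q\|\cdot\|_2^2$ is comparable to $\cE_q$ on $\cC$.
\end{proof}

\section{Divergence representation of form bounded potentials}

Let $\cP$ be the set of bounded, continuous, strictly positive functions in $\cD(\cE)$. It is not empty. Indeed, if $\chi_n$ are cut-off functions of compact sets increasing to $E$, then
\[
f_0=\sum_n2^{-n}\big(1+\cE_1(\chi_n)^{1/2}\big)^{-1}\chi_n
\]
belongs to $\cP$. We keep this function fixed.

The next lemma is the main point of the proof. The term $\cE(u,v^2/u)$ in it is the one that appears in ground state representations (cf.\ \cite{F}). It is non-negative when $u$ is excessive.

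\begin{lem}\label{division}
Let $w\in\cC$ and $f\in\cP$, and let $u\in\cD_b$ satisfy $u\ge f$ a.e. Then $v=w/u$ and $z=v^2/u$ belong to $\cD_b$, and
\[
\cE(v)+\cE(u,z)\le\int_{\wh E}\frac{|\partial w|^2}{\wh{f^2}}\,d\wh m<\infty.
\]
\end{lem}

\begin{proof}
The integral is finite by \eqref{loc}. By quasi-continuity, $u\ge f$ q.e. Choose $c>0$ with $f\ge c$ on $\supp w$. The function $g=1/c-1/(u\vee c)$ is a Lipschitz function of $u$ that vanishes for $u=0$, so $g\in\cD_b$. Hence $v=w/c-wg$ and $z=v^2/c-v^2g$ belong to $\cD_b$.

Since $\wh{u^2}\ge\wh{f^2}$, it is enough to prove that
\begin{equation}\label{pointwise}
\frac{|\partial w|^2}{\wh{u^2}}\ge|\partial v|^2+\partial u\cdot\partial z\qquad\wh m\text{-a.e.}
\end{equation}
We check this on each of the three parts of $\wh E$.

On the first part, put $\xi=\nabla u/u$. The Leibniz rule, applied to $w=uv$ and to $uz=v^2$, gives
\[
\frac{|\nabla w|^2}{u^2}=|\nabla v|^2+2v\,\xi\cdot\nabla v+v^2|\xi|^2,\qquad
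\nabla u\cdot\nabla z=2v\,\xi\cdot\nabla v-v^2|\xi|^2.
\]
So the left side of \eqref{pointwise} exceeds the right side by $2v^2|\xi|^2$.

On the second part, put $a=u(x)$, $b=u(y)$, $s=v(x)$ and $t=v(y)$. For $a,b>0$ we have the identity
\begin{equation}\label{ident}
\frac{2(as-bt)^2}{a^2+b^2}=(s-t)^2+(a-b)\Big(\frac{s^2}a-\frac{t^2}b\Big)+\frac{(a-b)^2(bs+at)^2}{ab\,(a^2+b^2)}.
\end{equation}
Indeed, the coefficients of $s^2$ and of $st$ on the right are
\[
2-\frac ba+\frac ba\cdot\frac{(a-b)^2}{a^2+b^2}=\frac{2a^2}{a^2+b^2},\qquad
-2+\frac{2(a-b)^2}{a^2+b^2}=-\frac{4ab}{a^2+b^2},
\]
and the coefficient of $t^2$ follows by symmetry. Dropping the last term of \eqref{ident}, we get \eqref{pointwise}.

On the third part, both sides of \eqref{pointwise} are equal to $2v^2$.
\end{proof}

\begin{lem}\label{weighted}
Let $V$ be form bounded. For $f\in\cP$ and $w\in\cC$,
\[
V(w)^2\le\|V\|^2\,\cE(f)\int_{\wh E}\frac{|\partial w|^2}{\wh{f^2}}\,d\wh m.
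\]
\end{lem}

\begin{proof}
Denote the integral by $N$. For $q>0$, let $u$ be the unique minimizer of $\cE_q$ on the closed convex set $\{u\in\cD(\cE)\mid u\ge f\text{ a.e.}\}$. Then $\cE(u)\le\cE_q(f)$, and $\cE_q(u,\varphi)\ge0$ for every non-negative $\varphi\in\cD(\cE)$. The function $u\wedge\|f\|_\infty$ is also a minimizer, so $u$ is bounded.

Take $v$ and $z$ as in Lemma \ref{division}. Since $z\ge0$,
\[
\cE(u,z)\ge-q\int_Euz\,dm=-q\|v\|_2^2\ge-q\|w/f\|_2^2.
\]
Hence $\cE(v)\le N+q\|w/f\|_2^2$. By Lemma \ref{prod} and \eqref{polar},
\[
V(w)^2=B_V(u,v)^2\le\|V\|^2\,\cE_q(f)\big(N+q\|w/f\|_2^2\big).
\]
It remains to let $q\downarrow0$.
\end{proof}

For $f\in\cP$, let $\cH_f$ be the Hilbert space of vector fields with finite norm $(\int f^2d\mu_\Gamma)^{1/2}$. It is the $L^2$-space of the measure $\wh{f^2}\,\wh m$. For $w\in\cC$ the field $\partial w/\wh{f^2}$ lies in $\cH_f$, and its inner product with $\Gamma$ is $-(\dv\Gamma)(w)$.

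\begin{lem}\label{onefield}
Let $V$ be form bounded and $f\in\cP$. There is a vector field $\Gamma_f$ such that
\[
\dv\Gamma_f=V,\qquad\int_Ef^2d\mu_{\Gamma_f}\le\|V\|^2\cE(f).
\]
\end{lem}

\begin{proof}
By Lemma \ref{weighted}, the map $\partial w/\wh{f^2}\mapsto-V(w)$ is a well-defined linear functional on a subspace of $\cH_f$. Its norm is at most $\|V\|\cE(f)^{1/2}$. Let $\Gamma_f$ be the element of $\cH_f$ that the Riesz theorem provides.
\end{proof}

\begin{thm}\label{divthm}
A potential $V$ is form bounded if and only if $V=\dv\Gamma$ for a vector field $\Gamma$ whose energy measure is form bounded. In that case $\Gamma$ can be chosen so that
\begin{equation}\label{goal}
\int_Eu^2d\mu_\Gamma\le\|V\|^2\cE(u),\qquad u\in\cC.
\end{equation}
Consequently $\sigma(V)\le\|V\|\le2\sigma(V)$, and the infimum defining $\sigma(V)$ is attained when it is finite.
\end{thm}

\begin{proof}
Sufficiency and the bound $\|V\|\le2\sigma(V)$ are Lemma \ref{easy}. Now let $V$ be form bounded. Put
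\[
\mathcal A=\{\Gamma\in\cH_{f_0}\mid\dv\Gamma=V\},\qquad
\Phi_u(\Gamma)=\int_Eu^2d\mu_\Gamma-\|V\|^2\cE(u)
\]
for $u\in\cC\cup\{f_0\}$. The set $\mathcal A$ is a closed affine subspace of $\cH_{f_0}$, and it is non-empty by Lemma \ref{onefield}. Each $\Phi_u$ is convex and continuous on $\cH_{f_0}$, because $u^2$ is bounded by a multiple of $f_0^2$.

Let $u_0=f_0$, $u_1,\dots,u_n\in\cC$ and $\varepsilon>0$. We claim that some $\Gamma\in\mathcal A$ satisfies $\Phi_{u_i}(\Gamma)\le\varepsilon$ for $0\le i\le n$. Suppose not. Then $(\varepsilon,\dots,\varepsilon)$ lies outside the convex set
\[
\{t\in\R^{n+1}\mid\text{there is }\Gamma\in\mathcal A\text{ with }\Phi_{u_i}(\Gamma)\le t_i\text{ for all }i\}.
\]
This set is stable under increasing the coordinates. By the separation theorem, there are $a_i\ge0$ with $\sum_ia_i=1$ such that
\begin{equation}\label{sep}
\sum_{i=0}^na_i\Phi_{u_i}(\Gamma)\ge\varepsilon\qquad\text{for all }\Gamma\in\mathcal A.
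\end{equation}
For $\eta>0$ put $f=(\sum_ia_iu_i^2+\eta f_0^2)^{1/2}$. By \eqref{convex}, $f\in\cP$ and
\[
\cE(f)\le\sum_ia_i\cE(u_i)+\eta\,\cE(f_0).
\]
The field $\Gamma_f$ of Lemma \ref{onefield} belongs to $\mathcal A$, since $f^2\ge\eta f_0^2$. It satisfies
\[
\sum_ia_i\Phi_{u_i}(\Gamma_f)\le\int_Ef^2d\mu_{\Gamma_f}-\|V\|^2\sum_ia_i\cE(u_i)\le\eta\|V\|^2\cE(f_0).
\]
For small $\eta$ this contradicts \eqref{sep}, and the claim is proved.

The sets
\[
\{\Gamma\in\mathcal A\mid\Phi_{f_0}(\Gamma)\le1,\ \Phi_u(\Gamma)\le\varepsilon\},\qquad u\in\cC,\ 0<\varepsilon<1,
\]
are closed, convex and bounded, hence weakly compact in $\cH_{f_0}$. By the claim they have the finite intersection property. Any common point satisfies \eqref{goal}.

Finally, $\|\mu_\Gamma\|$ is a supremum of continuous convex functions of $\Gamma\in\cH_{f_0}$, so it is weakly lower semi-continuous. By Fatou's lemma, $\int f_0^2d\mu_\Gamma\le\|\mu_\Gamma\|\cE(f_0)$. A minimizing sequence for $\sigma(V)$ is therefore bounded in $\cH_{f_0}$, and any of its weak limit points attains the infimum.
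\end{proof}

\section{Criticality and compact potentials}

In this section $(\cE,\cD(\cE))$ is transient and irreducible. The extended Dirichlet space $\cD_e(\cE)$ is then a Hilbert space with inner product $\cE$, and $\cC$ is dense in it. Moreover, there is a bounded, strictly positive $g\in L^1(E;m)$ such that
\begin{equation}\label{trans}
\int_E|u|g\,dm\le\cE(u)^{1/2},\qquad u\in\cD_e(\cE).
\end{equation}

For a form bounded potential $V$, the form $B_V$ extends to $\cD_e(\cE)$. It is represented there by a self-adjoint operator $A_V$ of norm $\|V\|$. We call $V$ \emph{compact} if $A_V$ is compact. Equivalently, $B_V(u_n,v_n)\to0$ whenever $u_n$ and $v_n$ tend weakly to $0$.

A positive form bounded measure $\nu$ charges no set of zero capacity, and it defines a bounded map $\iota_\nu:\cD_e(\cE)\to L^2(\nu)$ with $A_\nu=\iota_\nu^*\iota_\nu$. Thus $\nu$ is compact if and only if $\iota_\nu$ is compact. The Green-tight Kato measures considered in \cite{T} are compact (see \cite[Section 1]{TU}).

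\begin{lem}\label{cpteasy}
If $\mu_\Gamma$ is compact, then so is $\dv\Gamma$.
\end{lem}

\begin{proof}
Inequality \eqref{easyineq} extends by continuity to $\cD_e(\cE)$. Its right side tends to $0$ along weakly null sequences.
\end{proof}

For the converse we use the following condition on the associated Hunt process. It is implied by the strong Feller property.

\medskip
\textbf{Absolute Continuity Condition (AC).} Each transition probability $p_t(x,\cdot)$, $t>0$, $x\in E$, has a density with respect to $m$.
\medskip

Under (AC) there is a symmetric Green kernel $R(x,y)\ge0$ with the following property (\cite[Sections 2.2, 4.2]{FOT}). If a positive measure $\nu$ has finite $0$-order energy, then $\int R(\cdot,y)\nu(dy)$ is a quasi-continuous version of the element of $\cD_e(\cE)$ that represents $\nu$. The next lemma is an instance of the almost compactness of integral operators (cf.\ \cite{SW}).

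\begin{lem}\label{nest}
Assume {\rm(AC)}, and let $\nu$ be a positive form bounded Radon measure. There are increasing Borel sets $F_n$ such that each $1_{F_n}\nu$ is compact and $\nu(E\setminus\bigcup_nF_n)=0$.
\end{lem}

\begin{proof}
Let $K$ be compact and $\varepsilon>0$. For Borel $F\subset K$, write $\iota_F$ for the map associated with $1_F\nu$. Then $\iota_F\iota_F^*$ is the integral operator on $L^2(1_F\nu)$ with kernel $R$. Taking $F=K$ and applying this operator to $1$, we see that $\int_KR(x,y)\nu(dy)<\infty$ for $\nu$-a.e.\ $x\in K$. Hence
\[
\int_K(R(x,y)-N)^+\nu(dy)\to0\qquad(N\to\infty)
\]
for $\nu$-a.e.\ $x\in K$. By Egorov's theorem, the convergence is uniform on a set $F\subset K$ with $\nu(K\setminus F)<\varepsilon$.

By the Schur test, the symmetric kernel $(R-N)^+$ defines an operator on $L^2(1_F\nu)$ whose norm tends to $0$. The kernel $R\wedge N$ is Hilbert--Schmidt. So $\iota_F\iota_F^*$ is compact, and hence so is $\iota_F$. Apply this to compact sets $K_j\uparrow E$ with $\varepsilon=2^{-j}$, and let $F_n$ be the union of the first $n$ sets obtained.
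\end{proof}

\begin{thm}\label{cptthm}
Assume {\rm(AC)}. A potential $V$ is compact if and only if $V=\dv\Gamma$ for a vector field $\Gamma$ whose energy measure is compact.
\end{thm}

\begin{proof}
Sufficiency is Lemma \ref{cpteasy}. Let $V$ be compact and non-zero. We first find a vector field $\Gamma'$ such that $\mu_{\Gamma'}$ is compact and
\begin{equation}\label{step}
\|\mu_{\Gamma'}\|\le\|V\|^2,\qquad\|V-\dv\Gamma'\|\le\tfrac12\|V\|.
\end{equation}

Take $\Gamma$ from Theorem \ref{divthm}, and take the sets $F_n$ of Lemma \ref{nest} for $\nu=\mu_\Gamma$. Let $\theta_n$ be the function on $\wh E$ that equals the indicator of $F_n$, $F_n\times F_n$ and $F_n$ on the three parts. Then $\mu_{\theta_n\Gamma}\le1_{F_n}\nu$, and $\theta_n\uparrow1$ a.e.\ with respect to $|\Gamma|^2\wh m$. The potentials $V_n=\dv(\theta_n\Gamma)$ are therefore compact, they satisfy $\|V_n\|\le2\|V\|$, and $V_n(w)\to V(w)$ for all $w\in\cC$.

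It follows that $A_{V_n}\to A_V$ boundedly in the weak operator topology. All these operators are compact, and the dual of the space of compact operators is the trace class. So the convergence is weak convergence in the Banach space of compact operators. By Mazur's lemma, a finite convex combination $\Gamma'$ of the fields $\theta_n\Gamma$ satisfies the second inequality in \eqref{step}. Since $\mu_{\Gamma'}\le1_{F_N}\nu$ for some $N$, the measure $\mu_{\Gamma'}$ is compact and satisfies the first inequality.

The potential $V-\dv\Gamma'$ is again compact, so the step can be repeated. We obtain vector fields $\Gamma_j$, $j\ge0$, with compact energy measures such that
\[
\|\mu_{\Gamma_j}\|^{1/2}\le2^{-j}\|V\|,\qquad\Big\|V-\sum_{j<n}\dv\Gamma_j\Big\|\le2^{-n}\|V\|.
\]
The series $\Gamma_\infty=\sum_j\Gamma_j$ converges in $\cH_{f_0}$, and $\dv\Gamma_\infty=V$. By Minkowski's inequality,
\[
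\|u\|_{L^2(\mu_{\Gamma_\infty})}\le\sum_j\|u\|_{L^2(\mu_{\Gamma_j})},
\]
first on $\cC$ and then on $\cD_e(\cE)$. Along a weakly null sequence each term tends to $0$, and the $j$-th term is $O(2^{-j})$ uniformly. Hence $\mu_{\Gamma_\infty}$ is compact.
\end{proof}

We turn to criticality, for which (AC) is not needed. Write $\cE^V=\cE-B_V$ on $\cD_e(\cE)$.

\begin{lem}\label{closed}
Let $V$ be compact. Then $b(V)=0$, so that $(\cE^V,\cD(\cE))$ is closed and bounded below, with core $\cC$. Moreover, $\cE^V(|u|)\le\cE^V(u)$ for $u\in\cD_e(\cE)$.
\end{lem}

\begin{proof}
If $b(V)>0$, there are $\varepsilon>0$ and $u_n\in\cC$ with $\cE(u_n)=1$ and $|V(u_n^2)|>\varepsilon+n\|u_n\|_2^2$. Then $u_n\to0$ in $L^2(E;m)$, and hence in $L^1(gm)$. By \eqref{trans}, $u_n\to0$ weakly in $\cD_e(\cE)$. This contradicts the compactness of $V$.

Let $u_n\in\cC$ converge to $u$ in $\cD_e(\cE)$. The functions $|u_n|$ are bounded in $\cD_e(\cE)$ and converge to $|u|$ in $L^1(gm)$, so they converge weakly. By compactness,
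\[
B_V(|u|,|u|)=\lim_nV(u_n^2)=B_V(u,u).
\]
Since $\cE(|u|)\le\cE(u)$, the last assertion follows.
\end{proof}

By the first Beurling--Deny criterion, the semigroup $T^V_t$ of $\cE^V$ preserves positivity. Suppose that $\cE^V$ is positive semi-definite. As in \cite[Section 2]{TU}, its extended space $\cD_e(\cE^V)$ consists of the a.e.\ limits of $\cE^V$-Cauchy sequences. The form is \emph{subcritical} if \eqref{trans} holds for $\cE^V$ on $\cD_e(\cE^V)$ with a suitable $g$. It is \emph{critical} if some $\phi\in\cD_e(\cE^V)$ is strictly positive a.e.\ and has $\cE^V(\phi)=0$. The two cases exclude each other. Put
\[
\lambda(V)=\inf\{\cE(u)\mid u\in\cC,\ V(u^2)=1\},\qquad\inf\emptyset=\infty.
\]

\begin{thm}\label{critthm}
Let $V$ be a compact potential.
\begin{enumerate}
\item[(i)] If $\lambda(V)>1$, then $\cE^V$ is subcritical.
\item[(ii)] If $\lambda(V)=1$, then $\cE^V$ is critical, and it has a ground state in $\cD_e(\cE)$.
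\item[(iii)] If $\lambda(V)<1$, then $\cE^V$ is not positive semi-definite.
\end{enumerate}
\end{thm}

\begin{proof}
Part (iii) is immediate from the definition. In case (i),
\[
(1-1/\lambda(V))\,\cE\le\cE^V\le(1+\|V\|)\,\cE,
\]
so $\cD_e(\cE^V)=\cD_e(\cE)$ and the assertion follows from \eqref{trans}.

Let $\lambda(V)=1$. Then $\cE^V\ge0$, and $1$ is the top of the spectrum of the compact operator $A_V$. So there is a non-zero $\phi\in\cD_e(\cE)$ with $\cE^V(\phi)=0$. By Lemma \ref{closed} we may take $\phi\ge0$. Choose $u_n\in\cC$ converging to $\phi$ in $\cD_e(\cE)$ and a.e. This sequence is $\cE^V$-Cauchy, so $\phi\in\cD_e(\cE^V)$. It remains to prove that $\phi>0$ a.e.

By the spectral theorem,
\[
\big\||u_n|-T^V_t|u_n|\big\|_2^2\le t\,\cE^V(|u_n|)\le t\,\cE^V(u_n)\to0.
\]
Passing to a subsequence and using Fatou's lemma, we get $T^V_t\phi\le\phi$. Put $A=\{\phi=0\}$. For non-negative $f\in L^2(E;m)$, the function $1_{A^c}f$ is the increasing limit of $f\wedge n\phi$. Hence $T^V_t(1_{A^c}f)=0$ on $A$. By symmetry, $T^V_t$ commutes with multiplication by $1_A$.

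Consequently, multiplication by $1_A$ is a bounded map of $\cD(\cE)$ into itself, and $\cE^V(1_Au,1_{A^c}u)=0$ for $u\in\cD(\cE)$. For $u\in\cC$, Lemma \ref{prod} gives $B_V(1_Au,1_{A^c}u)=V(0)=0$. Thus $\cE(1_Au,1_{A^c}u)=0$ on $\cC$, and by density on $\cD(\cE)$. By \cite[Theorem 1.6.1]{FOT}, $A$ is invariant for $\cE$. Since $\cE$ is irreducible and $\phi\ne0$, we conclude that $m(A)=0$.
\end{proof}

\section{Brownian motion and the symmetric $\alpha$-stable process: Sharpness and examples}

In this section we first show that the constants of Theorems \ref{capthm} and \ref{divthm} are optimal. We then specialize the theorems to Euclidean operators.

\begin{ex}\label{sharp}
Let $E=(0,\infty)$ and $\cE(u)=\int_0^\infty u'^2dx$ on $H^1_0(0,\infty)$. Then $\capa(K)=1/\min K$.

Let $V=(4x^2)^{-1}dx$. By Hardy's inequality and its sharpness, $\|V\|=1$. We have $V=\dv\Gamma$ with $\Gamma=-1/(4x)$, and $\|\mu_\Gamma\|=1/4$. So $\sigma(V)\le1/2$. If $w\in\cC$ and $a=\min\supp w$, then
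\[
|V(w)|=\Big|\int_a^\infty\frac{w'}{4x}\,dx\Big|\le\frac1{4\sqrt a}\,\cE(w)^{1/2}.
\]
So $\beta(V)\le1/4$. Theorems \ref{capthm} and \ref{divthm} now give $\|V\|=4\beta(V)=2\sigma(V)$.

Next let $V(w)=\varepsilon^{-1/2}(w(1+\varepsilon)-w(1))$. For $u\in\cC$ put $a=u(1)$ and $b=V(u)$. Then $\cE(u)\ge a^2+b^2$ and $V(u^2)=2ab+\sqrt\varepsilon\,b^2$. Hence $\|V\|\le1+\sqrt\varepsilon$.

Let $w$ be the piecewise linear function with support $K=[1,1+\varepsilon+L]$ and peak $w(1+\varepsilon)=\sqrt\varepsilon$. Then $V(w)=1$, $\cE(w)=1+\varepsilon/L$ and $\capa(K)=1$. If $V=\dv\Gamma$, then
\[
1=V(w)^2\le\mu_\Gamma(K)\,\cE(w)\le\|\mu_\Gamma\|(1+\varepsilon/L).
\]
Letting $L\to\infty$, we get $\beta(V)\ge1$ and $\sigma(V)\ge1$. Letting $\varepsilon\to0$ shows that the two lower bounds are optimal as well.
\end{ex}

\begin{rem}\label{noncan}
The vector field in Theorem \ref{divthm} cannot always be taken to be the gradient of the Green potential of $V$. On $E=(0,1)$ with the Dirichlet integral, let $\Gamma_\eta=x^{-1}1_{(\eta,1)}$ and $V_\eta=\dv\Gamma_\eta$. By Hardy's inequality and Lemma \ref{easy}, $\|V_\eta\|\le4$. The solution $h\in H^1_0(0,1)$ of $h''=V_\eta$ has $h'=\Gamma_\eta-\log(1/\eta)$. Hence $\|h'^2dx\|\to\infty$ as $\eta\to0$.
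\end{rem}

In the remaining examples a potential may be given as a distribution. Each of our three conditions, when imposed on smooth test functions, makes $V$ continuous for $\cE$ on the test functions supported in a fixed compact set. By mollification, $V$ then extends to $\cC$ and satisfies the same condition with the same constant.

\begin{ex}
Let $\Omega\subset\R^d$ be any open set, and let $V$ be a real distribution on $\Omega$ with
\[
|V(u^2)|\le\int_\Omega|\nabla u|^2dx,\qquad u\in C_0^\infty(\Omega).
\]
By Theorem \ref{divthm}, $V=\dv\Gamma$ for some $\Gamma\in L^2_{\rm loc}(\Omega;\R^d)$ with
\[
\int_\Omega u^2|\Gamma|^2dx\le\int_\Omega|\nabla u|^2dx,\qquad u\in C_0^\infty(\Omega).
\]
No condition on $\partial\Omega$ is needed, no lower order or quadratic term appears, and the constant does not depend on $d$. The same statement holds on every Riemannian manifold.
\end{ex}

\begin{ex}
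For $0<\alpha<2\wedge d$, the Dirichlet form $\cE^{(\alpha)}$ of $(-\Delta)^{\alpha/2}$ has only a jump part, with $J(dx,dy)=c_{d,\alpha}|x-y|^{-d-\alpha}dxdy$. Antisymmetrizing a vector field keeps its divergence and does not increase its energy measure. So a distribution $V$ is form bounded if and only if there is an antisymmetric function $\Gamma(x,y)$ such that
\[
V(w)=c_{d,\alpha}\iint\frac{\Gamma(x,y)\,(w(y)-w(x))}{|x-y|^{d+\alpha}}\,dxdy
\]
and the positive function
\[
W_\Gamma(x)=c_{d,\alpha}\int\frac{\Gamma(x,y)^2}{|x-y|^{d+\alpha}}\,dy
\]
is form bounded.

For instance, let $d\ge2$, and let $h$ be homogeneous of degree $0$ and H\"older continuous of order greater than $\alpha/2$ on the unit sphere. The field $\Gamma(x,y)=h(y)-h(x)$ has divergence $V=(-\Delta)^{\alpha/2}h$. By scaling, $W_\Gamma(x)\le M|x|^{-\alpha}$ for a finite constant $M$. Let $\kappa^*$ be the best constant in the fractional Hardy inequality $\kappa^*\int u^2|x|^{-\alpha}dx\le\cE^{(\alpha)}(u)$ (see \cite[Section 5]{TU}). Then $\|V\|\le2\sqrt{M/\kappa^*}$, and $\cE^{(\alpha)}-V$ is subcritical when $4M<\kappa^*$. This potential has the same homogeneity as the Hardy potential of \cite{TU}, but it is not required to be a measure.
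\end{ex}

\end{document}
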